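# Radiation damping from time-symmetric electrodynamics with a finite absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1945 Wheeler and Feynman argued that retarded interaction and radiation damping emerge from the half-advanced, half-retarded Fokker-Schwarzschild-Tetrode (FST) equations once the charges are surrounded by enough matter. We prove this in three space dimensions for a finite absorber whose dynamics is nonlinear, conservative and time-reversible. The absorber is a shell of outer radius $R$ made of $N$ rigid, elastically bound charges. We construct global FST solutions in which it is at rest in the remote past. For all such solutions of bounded energy, its field in the enclosed laboratory converges to Dirac's radiation field as first $N\to\infty$ and then $R\to\infty$. In this limit, point charges moved through the laboratory feel exactly the Lorentz-Dirac force, independently of the density and spectrum of the absorber. For extended charges we also obtain convergence of the self-consistent dynamics. Neither friction nor an absorber condition is assumed.

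**Keywords:** Fokker-Schwarzschild-Tetrode electrodynamics; Wheeler-Feynman absorber theory; radiation damping; arrow of time

## 1. Introduction

In the electrodynamics of Fokker, Schwarzschild and Tetrode [12, 19, 20], a charge is driven by one half of the retarded plus one half of the advanced fields of all other charges. We use Heaviside units with speed of light one. For a conserved source $(\rho,J)$, let $F^{\rm ret}$ and $F^{\rm adv}$ be the fields $F=(E,B)$ whose potentials are its convolutions with $\delta(t\mp|x|)/(4\pi|x|)$, and put

$$\bar F=\tfrac12(F^{\rm ret}+F^{\rm adv}),\qquad F^{\rm rad}=\tfrac12(F^{\rm ret}-F^{\rm adv}).$$

For $n$ charges $e_i$ with masses $m_i$, positions $z_i(t)\in\mathbb R^3$ and a radial shape $\lambda$, the FST equations read

$$\frac{d}{dt}\frac{m_i\dot z_i}{\sqrt{1-|\dot z_i|^2}}=f_i(t,z_i)+L_i\Big[\sum_{k\ne i}\bar F_k+F_A\Big].\tag{1}$$

Here $L_i[F]=e_i(\lambda*E+\dot z_i\times\lambda*B)(t,z_i)$ is the Lorentz force, $f_i$ is an external force, and $F_A$ is the time-symmetric field of the surrounding matter, the *absorber*. These equations contain no self-force and single out no direction of time. Wheeler and Feynman [21] argued that a large absorber responds with the field

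$$F_A=\sum_kF_k^{\rm rad},\tag{2}$$

which turns (1) into

$$\frac{d}{dt}\frac{m_i\dot z_i}{\sqrt{1-|\dot z_i|^2}}=f_i(t,z_i)+L_i\Big[\sum_{k\ne i}F^{\rm ret}_k+F_i^{\rm rad}\Big].\tag{3}$$

Dirac [9] showed that, for a point charge on a smooth timelike world line, the four-force exerted by $F_i^{\rm rad}$ is $\frac{e_i^2}{6\pi}(\dot a^\mu-a^\nu a_\nu u^\mu)$. In this formula $u$ and $a$ are four-velocity and four-acceleration, the dot refers to proper time, and the signature is $-+++$. So (3) is the Lorentz-Dirac system with retarded interaction. The purpose of this paper is to derive (2) for an absorber of finitely many charges which themselves obey the FST equations; see Theorems 1 and 2.

There are three obstacles. An opaque absorber is strongly coupled, so solutions cannot be constructed by perturbing free motion. A finite reversible system does not actually absorb: it keeps the energy it receives, and its remote future acts on the present through the advanced terms. Finally, the advanced response of a layer of matter does not weaken with its distance.

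Rigorous work on the FST equations has so far concerned existence and uniqueness. Schild [18] found circular orbits. On the straight line, Driver [10] proved a uniqueness theorem and Bauer [1] constructed global scattering solutions. Bauer, Deckert, Dürr and Hinrichs [4] gave a new proof of the latter result, based on the half-line solutions of [8]. In three dimensions, [2] provides solutions for rigid charges on finite time intervals.

As far as we know, all derivations of (2) are formal or postulate complete absorption; see [21, 7, 14]. The work [6] on dielectrics starts from retarded forces and radiation reaction. Closest to our question is the analysis in [3]. It points out that the absorption coefficient in Wheeler and Feynman's calculation is inserted by hand, and that the calculation is equally consistent with any mixture $\alpha F^{\rm ret}+(1-\alpha)F^{\rm adv}$. It asks whether the Lorentz-Dirac equation emerges as an effective equation, and for a treatment of charges that accelerate each other. We answer these questions in the following model.

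*The laboratory.* Write $K_r=\{|x|\le r\}$. The $n$ charges stay inside $K_r$, and $z_i(t)=z_i^0$ for $t\notin[0,T]$. The numbers $r$ and $T$ are arbitrary. The motion belongs to a family $\mathcal Z$ of one of two kinds.

- **(P)** Point charges: $\lambda=\delta$. The trajectories are smooth, each derivative is bounded uniformly on $\mathcal Z$, and the speeds are uniformly less than one.
- **(E)** Extended charges: $\lambda\in C_c^\infty$ is a probability density. The family $\mathcal Z$ contains all such Lipschitz trajectories with $|\dot z_i|\le1$.

The absorber sees the field $F_L=\bar F[\rho_L,J_L]$ of

$$\rho_L=\sum_ie_i\big(\lambda(x-z_i(t))-\lambda(x-z_i^0)\big),\qquad J_L=\sum_ie_i\dot z_i\,\lambda(x-z_i(t)).\tag{4}$$

The subtraction means that the static field of the resting laboratory is screened, for instance by fixed charges on its wall. Their force is counted in $f_i$. It does not affect $F_L^{\rm rad}=\sum_kF_k^{\rm rad}$.

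*The absorber.* Fix $R_0\ge r+T+7$, let $R\ge2R_0$, and put $\Sigma_R=\{R_0\le|x|\le R\}$. There are $N$ rigid particles of unit mass and charge density $e\varphi(x-x_j-q_j(t))$, with anchors $x_j\in\Sigma_R$. Each is accompanied by an immobile charge density $-e\varphi(x-x_j)$. Let $F_A=\bar F[\rho_A,J_A]$ be the field of all these charges. The equations of motion are

$$\dot q_j=v_j:=\frac{p_j}{\sqrt{1+|p_j|^2}},\qquad \dot p_j=-\nabla V_j(q_j)+e\big(\varphi*E^{(j)}+v_j\times\varphi*B^{(j)}\big)(t,x_j+q_j).\tag{5}$$

Here $F^{(j)}$ is $F_A+F_L$ minus the time-symmetric field of particle $j$, and

$$V_j(q)=\tfrac12\Omega_j^2|q|^2+\frac{|q|^4}{1-|q|^2},\qquad |q|<1.$$

We write $\langle k\rangle=1+|k|$ and make three assumptions. First, $\varphi\in C^3(\mathbb R^3)$ is a radial probability density supported in $K_1$, with

$$\hat\varphi(k)\ge c\langle k\rangle^{-\nu_0}\quad\text{for some }c,\nu_0>0.\tag{6}$$

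This is a quantitative form of the Wiener condition of [16]. The normalized convolution square of $(1-2|x|)_+^2$ is an example. Indeed, the Fourier transform of $(1-|x|)_+^2$ is $8\pi k^{-5}(2k+k\cos k-3\sin k)$, which is comparable to $\langle k\rangle^{-4}$.

Second, for each $R$ we are given a sequence of absorbers such that, weakly against bounded continuous functions on $\Sigma_R\times\mathbb R$,

$$\mu_N:=e^2\sum_j\delta_{(x_j,\Omega_j)}\longrightarrow\mu:=\sigma(x)\,dx\;g(\Omega)\,d\Omega\qquad(N\to\infty).\tag{7}$$

The measurable function $\sigma$ does not depend on $R$. It lies between two positive constants for $|x|\ge R_0$ and vanishes for $|x|<R_0$. In particular $e=O(N^{-1/2})$. Independently sampled anchors and frequencies satisfy (7) almost surely.

Third, $g$ is an even Lipschitz probability density with

$$c|\Omega|\langle\Omega\rangle^{-3}\le g(\Omega)\le C|\Omega|\langle\Omega\rangle^{-3},\qquad|g'(\Omega)|\le C\langle\Omega\rangle^{-3}.\tag{8}$$

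An example is $g=|\Omega|\langle\Omega\rangle^{-3}$.

Let $E_A^\parallel=-\nabla(-\Delta)^{-1}\rho_A$. Norms and scalar products without a subscript are those of $L^2(\mathbb R^3)$. The energy of the absorber is

$$H(t)=\sum_j\Big(\sqrt{1+|p_j|^2}-1+V_j(q_j)\Big)+\tfrac12\|E_A^\parallel(t)\|^2.\tag{9}$$

We call a solution *initially at rest* if $H(t)\to0$ as $t\to-\infty$. This condition will be the only source of the arrow of time.

The proof has two steps. In the first, we bound $H$ uniformly in time and in $N$. The conserved FST energy is indefinite, but dephasing of the oscillators controls its indefinite part. As in [4], uniform bounds on conditional solutions then yield global ones. In the second step we bound the response of the absorber uniformly in $R$, and show that only the causal response survives as $R\to\infty$. That a continuum of oscillators produces dissipation is an old idea [13, 11]. Our dephasing estimate is a driven version of Kato's smoothing inequality [15].

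Section 2 derives the energy balance and the field identities we need. Section 3 states and proves the main result.

## 2. Energy balance of potential global solutions

Everything in this section is rigorous except the last paragraph. Constants never depend on $N$ or on the laboratory motion. They may depend on $R$ unless stated otherwise.

We first replace the laboratory by an equivalent smooth source. Let $A$ be the retarded potential of (4). It vanishes for $t<0$, and on $K_{r+1}$ also for $t>T_1:=T+2r+1$. For $r+\frac13\le|x|\le r+1$, each of its derivatives is bounded uniformly on $\mathcal Z$. In case (P) this follows from the Liénard-Wiechert formula. In case (E), all spatial derivatives of $A$ and $\partial_tA$ are bounded, and $\partial_t^2A=\Delta A$ in that region.

Choose a smooth $\zeta(x)$ that vanishes on $K_{r+1/3}$ and equals one outside $K_{r+2/3}$. The source of the field with potential $\zeta A$ is smooth, conserved and supported in $[0,T_1]\times K_{r+1}$. It differs from (4) by the source of the field with potential $(1-\zeta)A$. The latter field has compact support in space-time, so it is both the retarded and the advanced field of its source. Hence the new source has the same $\bar F$ outside $K_{r+1}$ and the same $F^{\rm rad}$ everywhere. From now on $(\rho_L,J_L)$ denotes the new source. The closure $\mathcal S$ of the set of these sources is compact in $C^\infty$.

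All charges lie in $K_{R+2}$, whose diameter is $D=2R+4$. Let $\Pi^\perp$ and $\Pi^\parallel$ be the transverse and longitudinal projections. For any conserved source supported in this ball we have, inside the ball, $\bar E=E^\parallel+E^\perp[J]$ with $E^\parallel=-\nabla(-\Delta)^{-1}\rho$, and

$$E^\perp[J](t)=-\frac12\int_{-D}^D\operatorname{sgn}\tau\;\mathsf C(\tau)J(t-\tau)\,d\tau,\qquad \bar B[J](t)=\frac12\int_{-D}^D\operatorname{sgn}\tau\;\mathsf S(\tau)J(t-\tau)\,d\tau.\tag{10}$$

Here $\mathsf C(\tau)=\cos(\tau|\nabla|)\Pi^\perp$ and $\mathsf S(\tau)=\sin(\tau|\nabla|)|\nabla|^{-1}\operatorname{curl}$. To obtain (10), write the propagator in the scalar potential as $\sin(\tau|\nabla|)/|\nabla|=-\partial_\tau\cos(\tau|\nabla|)/|\nabla|^2$, integrate by parts, and use the continuity equation. The kernel of $\cos(\tau|\nabla|)/|\nabla|^2$ is $1_{|x|>|\tau|}/(4\pi|x|)$. Thus the kernels of $\mathsf C(\tau)$ and $\mathsf S(\tau)$ vanish for $|x|<|\tau|$, which explains the finite range of integration. Both operators have norm at most one on every $H^k$, so

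$$\|(E^\perp,\bar B)[J](t)\|_{H^k(K_{R+2})}\le C\int_{t-D}^{t+D}\|J(s)\|_{H^k}\,ds.\tag{11}$$

A *conditional solution* on a closed interval $I$ solves (5) with both right-hand sides multiplied by $1_I(t)$. The absorber is then frozen outside $I$, as in [2]. Global solutions are the case $I=\mathbb R$.

Let $J_j=e\dot q_j\varphi(\cdot-x_j-q_j)$. Since $|v_j|^2\le2(\sqrt{1+|p_j|^2}-1)$, the Cauchy-Schwarz inequality gives

$$\|J_A\|_{H^3}\le C\sqrt H,\qquad\sum_j\|J_j\|^2\le Ce^2H.$$

A rigid charge exerts no instantaneous Coulomb force on itself, and $\partial_tE_A^\parallel=-\Pi^\parallel J_A$. Therefore

$$\dot H=\sum_{j\ne l}\langle J_j,E^\perp[J_l]\rangle+\langle J_A,E_L\rangle.$$

Define

$$Q[J](t)=\frac12\iint_{a<t<b}\langle J(a),\mathsf C(b-a)J(b)\rangle\,da\,db,\qquad W(t)=\int_{-\infty}^t\langle J_A,E_L\rangle\,ds.$$

Only $b-a\le D$ contributes to $Q$. As $\mathsf C$ is self-adjoint and even, $\frac d{dt}Q[J]=\langle J,E^\perp[J]\rangle$. A solution that is initially at rest therefore satisfies

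$$H=W+Q[J_A]-\sum_jQ[J_j].$$

This is the energy law of [22] in Coulomb gauge. It implies

$$H(t)\le W(t)+D\int_{t-D}^{t+D}\big(\|J_A(s)\|^2+Ce^2H(s)\big)\,ds.\tag{12}$$

On $K_{R+2}$, the field $F_L$ is bounded and vanishes for $t\notin[-D,T_1+D]$. Hence

$$|W(t)|\le C_2\sup_s\sqrt{H(s)},\qquad W(t)=0\ \text{ for }t\le-D.\tag{13}$$

Next we describe the expected limit $N\to\infty$. Put $\kappa(t)=1_{t>0}\int\cos(\Omega t)g(\Omega)\,d\Omega$. It is integrable because $g\in H^1(\mathbb R)$. With the convention $\hat f(\omega)=\int e^{i\omega t}f(t)\,dt$,

$$\hat\kappa(\omega)=\pi g(\omega)+i\int_0^\infty\frac{g(\omega-s)-g(\omega+s)}{s}\,ds.\tag{14}$$

For $|\omega|\le2$, the numerator is $O(\min\{s,|\omega|\}\langle s\rangle^{-3})$, since $g$ is even. For $|\omega|\ge2$, splitting the integral at $s=|\omega|/2$ shows that it is $O(1/|\omega|)$. Consequently

$$|\hat\kappa(\omega)|\le C|\omega|^{3/4}\langle\omega\rangle^{-7/4},\qquad|\hat\kappa|^2\le Cg.\tag{15}$$

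We write $\mathcal F=(\mathcal E,\mathcal B)=\varphi*(F_A+F_L)$ for the smeared total field, and $*_t$ for convolution in time. A *continuum absorber* of radius $R$, for a source in $\mathcal S$, is a function $u\in L^2(\mathbb R\times\Sigma_R;\mathbb R^3)$ with the following properties.

- The norm $\|u(t)\|$ is bounded and decays exponentially as $t\to-\infty$.
- The field $F_A$ of $J_A=\varphi*u$ and $\rho_A=-\operatorname{div}\int_{-\infty}^tJ_A\,ds$ is bounded in $L^2(K_{R+2})$, uniformly in time.
- On $\Sigma_R$ one has

$$u=\sigma\,\kappa*_t\mathcal E.\tag{16}$$

For a continuum absorber, $E^\perp[J_A]$, $\bar B[J_A]$ and $\partial_tE_A^\parallel$ belong to $L^2(\mathbb R;H^3(K_{R+2}))$. So, away from $\omega=0$, the Fourier transform $\hat F_A(\omega)$ is a function of $\omega$. Differentiating (16) in time gives $\hat u=\sigma\hat\kappa\hat{\mathcal E}$ on $\Sigma_R$.

Three facts about the fields will be used. First, by (10),

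$$\hat{\bar E}[J]=\frac{1}{i\omega}\Pi^\parallel\hat J-i\int_0^D\sin(\omega\tau)\mathsf C(\tau)\,d\tau\,\hat J,\qquad\text{so}\qquad\operatorname{Re}\langle\hat J,\hat{\bar E}[J]\rangle=0.\tag{17}$$

Second, the field in the cavity is controlled by the field in the wall. Let $\chi(x)$ be a smooth cutoff, equal to one on $K_{R_0}$ and supported in $K_{R_0+1}$. In terms of the total source,

$$\mathcal Y:=(\partial_t^2-\Delta)\mathcal E=-\varphi*(\nabla\rho+\partial_tJ).$$

Since $\chi\mathcal E$ has compact spatial support, it is the convolution of the time-symmetric Green function with

$$(\partial_t^2-\Delta)(\chi\mathcal E)=\chi\mathcal Y-2\sum_l\partial_l(\mathcal E\,\partial_l\chi)+\mathcal E\Delta\chi.$$

At frequency $\omega$ the Green function is $\cos(\omega|x|)/(4\pi|x|)$. It and its gradient have $L^1$ norm $O(\langle\omega\rangle)$ on bounded sets. Thus

$$\|\hat{\mathcal E}(\omega)\|_{L^2(K_{R_0})}\le C\langle\omega\rangle\Big(\|\hat{\mathcal E}(\omega)\|_{L^2(\Sigma_{R_0+1})}+\|\hat{\mathcal Y}(\omega)\|_{L^2(K_{R_0+1})}\Big),\tag{18}$$

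with $C$ independent of $R$. The same argument shows that the left-hand side is a function of $\omega$ wherever the right-hand side is.

Third, solutions of $(\Delta+\omega^2)f=0$ in a neighbourhood of $x+K_1$ have the mean value property

$$(\varphi*f)(x)=\hat\varphi(|\omega|)f(x).\tag{19}$$

Informally, the mechanism is now visible. For large $N$ the particles respond as linear oscillators, and starting them from rest gives (16). Since $\operatorname{Re}\hat\kappa=\pi g>0$, this law is dissipative. By (17), all dissipated energy must be supplied by the laboratory. An infinitely thick shell should admit only one response with finite dissipation, namely the causal one. Then the total field in the laboratory is $F_L^{\rm ret}$, which is (2).

## 3. Main result and its proof

**Theorem 1 (Response of the absorber).** *Let $\mathcal Z$ be a family of type* (P) *or* (E)*, and assume* (6)–(8)*.*

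*(i) For each $R\ge2R_0$ there is $M_R<\infty$ such that, for all sufficiently large $N$ and every motion in $\mathcal Z$, equations* (5) *have a global solution which is initially at rest and satisfies $\sup_tH(t)\le M_R$.*

*(ii) For each $\varepsilon>0$ there is $R_\varepsilon$ with the following property. For all $R\ge R_\varepsilon$ and $M<\infty$ there is $N_1$ such that, for $N\ge N_1$ and every motion in $\mathcal Z$, every global solution which is initially at rest and has $\sup_tH(t)\le M$ satisfies*

$$\sup_{[0,T]\times K_r}\Big|F_A-\sum_k\tfrac12\big(F_k^{\rm ret}-F_k^{\rm adv}\big)\Big|\le\varepsilon.\tag{20}$$

For point charges that do not meet, the exact FST force in (1) thus differs from the Lorentz-Dirac force in (3) by at most $2|e_i|\varepsilon$. In particular, every solution of (3) that belongs to a family of type (P) is part of an exact global FST solution, after the external forces are changed by at most this amount. No mass is renormalized, and the limit does not depend on $\sigma$, $g$ or $\varphi$.

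Under $t\mapsto T-t$, the theorem turns into a statement about absorbers that are at rest in the remote future. For these, $F_A$ tends to $-F_L^{\rm rad}$, which gives advanced interaction and antidamping. The state of the absorber therefore selects $\alpha=1$ or $\alpha=0$ in the mixture mentioned in the introduction.

In the next theorem the laboratory charges accelerate each other. They are released at time $0$, obey (1) until time $T/2$, and are then guided back along their paths, $z_i(t)=z_i(T-t)$. We take $r$ large enough to contain every such motion.

**Theorem 2 (Effective dynamics).** *Let $\lambda$ be as in* (E)*, let the $f_i$ be bounded and continuous, and prescribe arbitrary positions and momenta at time $0$.*

*(i) For $R\ge2R_0$ and sufficiently large $N$, the coupled system* (1)*,* (5) *has a global solution with these data in which the absorber is initially at rest and $\sup_tH\le M_R$.*

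*(ii) Take any sequence of such solutions with $R\to\infty$ and $N$ sufficiently large in terms of $R$. Then the laboratory trajectories are relatively compact in $C^1([0,T/2])$, and every limit solves* (3) *on $[0,T/2]$.*

Neither theorem restricts the size of the laboratory charges or requires slow motion. We do not claim uniqueness or a rate of convergence. We also do not treat absorbers made of point charges, absorbers at positive temperature, or the self-consistent motion of point charges in the laboratory.

The proofs follow after four lemmata. The first is an a priori bound.

**Lemma 1.** *For each $R\ge2R_0$ there is $M_R$ with the following property. For every $M$ there are $N_0$ and $C,c>0$ such that every conditional solution with $N\ge N_0$ which is initially at rest and has $\sup H\le M$ satisfies*

$$H(t)\le\min\{M_R,\,Ce^{ct}\}\qquad\text{for all }t.\tag{21}$$

*The constants do not depend on the interval $I$.*

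It is essential that $M_R$ does not depend on $M$. We derive Lemma 1 from a compactness statement whose proof is postponed to Section 3.1.

**Lemma 2.** *Fix $R$. Consider a sequence of conditional solutions, initially at rest, along which $N\to\infty$. The intervals and the sources in $\mathcal S$ may vary.*

*(i) Suppose there are times $t_N$, numbers $\ell_N\to\infty$ and $0<h_N\le M$, and constants $w,M'\ge0$ such that*

$$H(t)\le h_N,\quad W(t)\le wh_N,\quad\|F_L(t)\|^2_{L^2(K_{R+2})}\le M'h_N\qquad\text{for }|t-t_N|\le\ell_N.\tag{22}$$

*Then $\limsup H(t_N)/h_N\le C_1w$, where $C_1$ depends on neither $M$ nor $M'$.*

*(ii) Suppose the solutions are global and satisfy* (21)*. Then, along a subsequence, the sources converge in $\mathcal S$, and $F_A$ converges locally uniformly on $\mathbb R\times K_{R+2}$ to the field of a continuum absorber for the limiting source.*

*Proof of Lemma 1.* Put $M_R=1+(2C_1C_2)^2$. Suppose that for arbitrarily large $N$ there are solutions with $h_N:=\sup H\in(M_R,M]$. Choose $t_N$ with $H(t_N)\ge h_N/2$. By (13), condition (22) holds at all times with $w=C_2/\sqrt{M_R}$. Lemma 2 gives $\frac12\le C_1C_2/\sqrt{M_R}<\frac12$, a contradiction.

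Next we claim that there are $N_0$ and $\ell$ such that, for $N\ge N_0$,

$$H(t)\le\tfrac12\sup_{|s-t|\le\ell}H(s)\qquad\text{for }t\le-\ell-D.\tag{23}$$

Otherwise there are counterexamples with $N\to\infty$ and $\ell_N\to\infty$, at times $t_N\le-\ell_N-D$. Let $h_N>0$ be the supremum in (23). On the time window in question, $W$ and $F_L|_{K_{R+2}}$ vanish. So Lemma 2 applies with $w=0$ and gives $\frac12\le0$, again a contradiction.

By (23), the function $H^*(t)=\sup_{s\le t}H(s)$ satisfies $H^*(t)\le\frac12H^*(t+\ell)$ for $t\le-\ell-D$. Iteration proves (21). ∎

We now turn to large $R$. The following estimate is proved in Section 3.2.

**Lemma 3.** *For every $\nu$ there is $C_\nu$, independent of $R\ge2R_0$ and of the source in $\mathcal S$, such that every continuum absorber satisfies, for almost every $\omega$,*

$$\sup_{K_{r+4}}|\hat F_A(\omega)|+\|\hat{\mathcal E}(\omega)\|_{L^2(K_R)}\le C_\nu|\omega|^{-1/2}\langle\omega\rangle^{-\nu}.$$

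**Lemma 4.** *As $R\to\infty$, one has $\sup_{[0,T]\times K_r}|F_A-F_L^{\rm rad}|\to0$, uniformly over sources in $\mathcal S$ and continuum absorbers of radius $R$.*

*Proof.* It suffices to consider a sequence $R\to\infty$ along which the sources converge to some $(\rho_L,J_L)\in\mathcal S$, and to prove convergence along a subsequence.

*1) Compactness.* On $K_{r+4}$, the field $F_A$ is the inverse Fourier transform of the integrable function $\hat F_A$. Indeed, both have the same time derivative, and both vanish as $t\to-\infty$. Moreover, $\hat F_A$ solves the homogeneous Helmholtz equation there.

Lemma 3 and interior elliptic estimates therefore bound $F_A$ in $C^1(\mathbb R\times K_{r+3})$. Along a subsequence, $F_A$ converges locally uniformly to a field $F_*$. The transforms $\hat F_A$ have a common integrable majorant, so $F_*(t,x)\to0$ as $t\to-\infty$ by the Riemann-Lebesgue lemma.

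*2) The causal solution.* Let $\mathsf U(t)$ be the unitary group of the free Maxwell equations on $L^2$. For the infinite shell, define $F^c$ by $F^c=0$ for $t\le0$ and

$$F^c(t)=-\int_0^t\mathsf U(t-s)\big(J_L+\varphi*u^c,\,0\big)(s)\,ds,\qquad u^c=\sigma\,\kappa*_t\mathcal E^c,\qquad\mathcal E^c=\varphi*E^c.\tag{24}$$

This linear Volterra equation has a unique solution in $C(\mathbb R;L^2)$. For $t\le T$, the field $\varphi*F_L^{\rm ret}$ is supported in $K_{r+T+2}$, where $\sigma=0$. Uniqueness gives

$$F^c=F_L^{\rm ret}\qquad\text{for }t\le T.\tag{25}$$

Put $y^c(t,x,\Omega)=\int_0^te^{i\Omega(t-s)}\mathcal E^c(s,x)\,ds$. Then

$$\frac12\frac d{dt}\Big(\|F^c\|^2+\iint\sigma g\,|y^c|^2\,dx\,d\Omega\Big)=-\langle J_L,E^c\rangle.$$

Since $J_L$ has compact support in time, the bracket is bounded.

Let $\eta$ be a real function with $\hat\eta\in C_c^\infty(\mathbb R\setminus\{0\})$. We claim that $\eta*_t\mathcal E^c\in L^2(\mathbb R^4)$. The density $g$ is bounded below on the support of $\hat\eta$. So the bound on $y^c$ shows that $\eta*_t(1_{[0,t]}\mathcal E^c)$ is bounded in $L^2(\mathbb R\times\{|x|\ge R_0\})$, uniformly in $t$. Letting $t\to\infty$ proves the claim outside the cavity.

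It follows that $\eta*_tu^c\in L^2$. The same holds for the antiderivative of $\eta$, which is of the same type as $\eta$. By the continuity equation, $\eta*_t\mathcal Y^c\in L^2$, where $\mathcal Y^c=(\partial_t^2-\Delta)\mathcal E^c$. Now (18) proves the claim inside the cavity.

*3) Uniqueness of square-integrable responses.* By Lemma 3, the functions $1_{K_R}\,\eta*_t\mathcal E$ are bounded in $L^2(\mathbb R^4)$. Any weak limit $X$ solves

$$(\partial_t^2+\operatorname{curl}\operatorname{curl})X=-\partial_t\,\varphi*\big(\eta*_tJ_L+\varphi*(\sigma\,\kappa*_tX)\big)$$

on $\mathbb R^4$, and so does $\eta*_t\mathcal E^c$. Let $Z\in L^2(\mathbb R^4)$ be the difference, and put $v=\sigma\,\kappa*_tZ\in L^2(\mathbb R^4)$. Denoting the space-time Fourier transform by a tilde, we have

$$(|k|^2\Pi^\perp-\omega^2)\tilde Z=i\omega\hat\varphi(k)^2\tilde v.$$

The matrix on the left is Hermitian, and $\hat\varphi>0$. Hence $\operatorname{Re}(\overline{\tilde Z}\cdot\tilde v)=0$ almost everywhere. Integrating and using (14), we obtain

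$$\iint g(\omega)\sigma(x)|\hat Z(\omega,x)|^2\,dx\,d\omega=0.$$

So $v=0$. The matrix is invertible almost everywhere, and therefore $Z=0$.

*4) Identification of the limit.* The field $F'=F_*+F_L-F^c$ solves the homogeneous Maxwell equations in the interior of $\mathbb R\times K_{r+3}$. It is bounded in $L^2(K_{r+3})$, and $\varphi*F'$ tends to zero on $K_{r+2}$ as $t\to-\infty$.

By step 3, $\eta*_t\varphi*E'=0$ on $K_{r+2}$ for every $\eta$ as above. Thus $\varphi*E'$ is bounded and has only the frequency zero. It is therefore constant in time, hence zero. By Faraday's law, $\varphi*B'$ is constant in time as well, hence zero.

Now (19) gives $\hat\varphi(|\omega|)\hat F'=0$ in the interior of $K_{r+2}$, so $F'=0$ there. By (25), $F_*=F_L^{\rm ret}-F_L=F_L^{\rm rad}$ on $[0,T]\times K_r$. ∎

For existence we use the continuation theorem of Leray and Schauder [17, 5] in the following form.

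**Lemma 5.** *Let $X$ be a Banach space. Let $\Phi:[a,b]\times X\to X$ be continuous, have bounded range, and map bounded sets to relatively compact sets. Then $\{(s,\xi):\Phi(s,\xi)=\xi\}$ has a connected subset that meets both $\{s=a\}$ and $\{s=b\}$.*

*Proof of Theorems 1 and 2.*

*1) Conditional solutions.* Take $N\ge N_0$, where $N_0$ is given by Lemma 1 for $M=M_R+1$. Let $S>0$ and $X=C([-S,S];\mathbb R^{3N})$. For $s\in[-S,S]$ and $\xi\in X$, solve

$$\dot q_j=1_{[-S,s]}v_j,\qquad\dot p_j=1_{[-S,s]}\big(-\nabla V_j(q_j)+\xi_j\big),\qquad q_j=p_j=0\ \text{ for }t\le-S.$$

The mechanical energy of particle $j$ changes at a rate of at most $|\xi_j|$. So the solution exists and stays away from $|q_j|=1$. Let $\Phi(s,\xi)$ be the Lorentz forces in (5), evaluated along these trajectories.

For Theorem 2, add the factor $C([0,T/2];\mathbb R^{3n})$ to $X$. Use its elements as the forces on the laboratory charges, starting from the prescribed data, and include the right-hand side of (1) in $\Phi$.

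Positions and momenta depend continuously on $(s,\xi)$ in the uniform norm, and velocities do so in $L^1$. By (10), $\Phi$ is continuous. All speeds are at most one and all charges stay in $K_{R+2}$. By (11) and Maxwell's equations, the smeared fields are therefore bounded and Lipschitz, uniformly in $(s,\xi)$. Thus $\Phi$ has bounded range. On bounded sets of $\xi$ the momenta are uniformly Lipschitz, so $\Phi$ is compact by the Arzelà-Ascoli theorem.

The fixed points are conditional solutions on $[-S,s]$ that are initially at rest. On the connected set given by Lemma 5, the function $\sup_tH$ is continuous. It vanishes at $s=-S$, and by Lemma 1 it takes no value in $(M_R,M_R+1]$. Hence there is a conditional solution on $[-S,S]$ that satisfies (21).

*2) Global solutions.* Keep $N$ fixed and let $S\to\infty$. By (21), the $q_j$ stay uniformly away from $|q_j|=1$, and all positions and momenta are uniformly Lipschitz. A subsequence converges locally uniformly. Since the delays in (10) are bounded, the limit solves the equations on all of $\mathbb R$. It inherits (21), so it is initially at rest. This proves part (i) of both theorems.

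*3) The field of the absorber.* Choose $R_\varepsilon$ so that the error in Lemma 4 is at most $\varepsilon/2$ for $R\ge R_\varepsilon$. Fix such an $R$ and any $M$. Suppose (20) fails along a sequence $N\to\infty$. Lemma 1 gives (21) along this sequence. Lemma 2(ii) then produces a continuum absorber whose error is at least $\varepsilon$, a contradiction. This proves Theorem 1(ii).

*4) The effective equation.* In Theorem 2(ii), take $N$ so large that (20) holds with $\varepsilon\to0$ as $R\to\infty$. Then (1) is (3) up to a uniformly vanishing force. The forces in (3) are uniformly bounded, because $\lambda$ is smooth and the speeds are at most one. So the momenta are uniformly Lipschitz, which gives compactness in $C^1$. The smeared retarded and advanced fields depend continuously on the trajectories in this norm. Hence every limit solves (3). ∎

### 3.1. Proof of Lemma 2

Shift time so that $t_N=0$. We pass to subsequences without further mention. We start with one along which $H(0)/h_N$ tends to its upper limit and the endpoints of the intervals $I_N$ converge in $[-\infty,\infty]$. Call the limiting interval $I$, and put

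$$h(t)=\limsup_NH(t)/h_N\le1.$$

The estimates in Part I hold on any fixed compact time interval once $N$ is large. Their constants may depend on $M$ and $M'$.

*Part I: The linear limit.* By (9), (11) and (22), the field $\mathcal F$ and its spatial gradient are $O(\sqrt{h_N})$ on $K_{R+1}$. By Maxwell's equations, so is $\partial_t\mathcal E$ on $\Sigma_R$. We may therefore assume that $h_N^{-1/2}\mathcal E$ converges locally uniformly on $\mathbb R\times\Sigma_R$ to a function $\mathcal E_\infty$.

On $I_N$, the variables $y_j=p_j+i\Omega_jq_j$ satisfy

$$\dot y_j=i\Omega_jy_j+e\,\mathcal E(t,x_j)+i\Omega_j(v_j-p_j)+b_j,$$

where

$$|b_j|\le C|q_j|^3+Ce\sqrt{h_N}\,(|q_j|+|v_j|)+Ce^2\int_{t-D}^{t+D}|v_j|\,ds.$$

The first term bounds the anharmonic force on the set $V_j\le M$. The second accounts for the displacement and the magnetic force. The third is the omitted self-field.

The energy bound gives

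$$\sum_j|v_j|^2\le2h_N,\qquad\sum_j|q_j|^4\le h_N,\qquad\sum_j|p_j-v_j|\le h_N.$$

For the last one, note that $|p-v|=|v|(\sqrt{1+|p|^2}-1)$. Hölder's inequality, together with $e=O(N^{-1/2})$ and $h_N\le M$, now yields

$$e\sum_j\big(|b_j|+|p_j-v_j|+|v_j||q_j|\big)\le CN^{-1/4}\sqrt{h_N}.\tag{26}$$

Consider the vector-valued measures

$$Y_N(t)=h_N^{-1/2}e\sum_j(v_j+i\Omega_jq_j)\,\delta_{(x_j,\Omega_j)}.$$

For bounded test functions $\phi$,

$$\Big|\int\phi\cdot dY_N(t)\Big|\le\big(2H(t)/h_N\big)^{1/2}\|\phi\|_{L^2(\mu_N)}.$$

By (7), the $Y_N(t)$ are bounded and tight. Every weak limit has the form $y(t)\mu$, with $\|y(t)\|^2_{L^2(\mu)}\le2h(t)$. We may assume that $Y_N(0)$ converges.

Put $\tau_N(t)=\int_0^t1_{I_N}\,ds$. Variation of constants gives

$$y_j(t)=e^{i\Omega_j\tau_N(t)}y_j(0)+\int_0^t1_{I_N}e^{i\Omega_j(\tau_N(t)-\tau_N(s))}\big(e\,\mathcal E(s,x_j)+i\Omega_j(v_j-p_j)+b_j\big)\,ds.$$

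Multiply by $h_N^{-1/2}e\,\phi(x_j,\Omega_j)$, where $\phi$ is continuous with compact support, and sum over $j$. The frequencies are bounded on the support of $\phi$. So (26) removes the error terms and allows $p_j$ to be replaced by $v_j$. It follows that $Y_N(t)\to y(t)\mu$ for every $t$, where

$$\dot y=1_I\,(i\Omega y+\mathcal E_\infty)\tag{27}$$

for almost every $(x,\Omega)$.

Put $u=1_I\,\sigma\operatorname{Re}\int y\,g\,d\Omega$ on $\Sigma_R$. The last term in (26) shows that the measures $h_N^{-1/2}e\sum_j\dot q_j\delta_{x_j+q_j}$ converge weakly to $u(t)\,dx$, except possibly at the endpoints of $I$. The map $x\mapsto\varphi(\cdot-x)$ is continuous into $H^3$. Hence, for those times,

$$h_N^{-1/2}J_A(t)\longrightarrow\varphi*u(t)\qquad\text{in }H^3,\tag{28}$$

and the convergence is bounded.

*Part II: Dephasing.* We claim that, for all $a<b$,

$$\int_a^b\|u(t)\|^2\,dt\le C\big(\|y(a)\|^2_{L^2(\mu)}+\|y(b)\|^2_{L^2(\mu)}\big),\tag{29}$$

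where $C$ depends only on $\sigma$ and $g$. Outside $I$, the function $u$ vanishes and $y$ is constant in time, so we may assume $[a,b]\subset I$.

Fix $x$ and put $f=1_{[a,b]}\mathcal E_\infty(\cdot,x)$. By (27),

$$|\hat f(-\Omega)|\le|y(a,x,\Omega)|+|y(b,x,\Omega)|.$$

On $[a,b]$, the same equation gives

$$\frac{u}{\sigma}=\operatorname{Re}\int e^{i\Omega(t-a)}y(a,x,\Omega)g(\Omega)\,d\Omega+\kappa*_tf.$$

By Plancherel's theorem, the first term has squared $L^2(dt)$ norm at most $2\pi\|g\|_\infty\int|y(a)|^2g\,d\Omega$. By (15), the second has squared norm at most $C\int|\hat f|^2g\,d\Omega$. Multiplying by $\sigma^2$ and integrating over $x$ proves (29).

*Part III: Conclusion.* Since $h\le1$, estimate (29) shows that $u\in L^2(\mathbb R\times\Sigma_R)$. Divide (12) by $h_N$ and use (28). This gives

$$h(t)\le w+D\int_{t-D}^{t+D}\|u(s)\|^2\,ds.\tag{30}$$

Hence $\limsup_{|t|\to\infty}h(t)\le w$. Apply (29) again, now with $a\to-\infty$ and $b\to\infty$. It yields $\int\|u\|^2\,dt\le Cw$. Inserting this into (30) gives $h(0)\le C_1w$, with $C_1$ independent of $M$ and $M'$. This proves (i).

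For (ii), condition (22) holds with $t_N=0$ and $h_N=M_R$. We undo this constant normalization and assume that the sources converge. By (21), the quantities $J_A$, $y$ and $\mathcal E$ decay exponentially in the past, uniformly in $N$. Moreover,

$$E_A^\parallel(t)=-\Pi^\parallel\int_{-\infty}^tJ_A\,ds.$$

By (11), (28) and dominated convergence, $F_A$ converges in $H^3(K_{R+2})$, locally uniformly in time, to the field generated by $\varphi*u$. This field is bounded in time by (9) and (11). Finally, (27) gives $y(t)=\int_{-\infty}^te^{i\Omega(t-s)}\mathcal E_\infty(s)\,ds$, which implies (16). ∎

### 3.2. Proof of Lemma 3

In this subsection all constants are independent of $R$. Fix $\omega\ne0$ outside a null set, and put

$$\Lambda=\sup_{K_{r+4}}|\hat F_A|<\infty,\qquad d=\|\hat{\mathcal E}\|_{L^2(\Sigma_R)}.$$

Let $\beta(\omega)$ be a rapidly decreasing function which, uniformly on $\mathcal S$, bounds the $H^3$ norms of $\hat\rho_L$ and $\hat J_L$ and the supremum of $|\hat F_L|$ on $K_{r+6}$. The letter $P$ stands for expressions of the form

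$$P=C(1+|\omega|^{-1/4})\langle\omega\rangle^{p},$$

where $C$ and $p$ may change from line to line. We bound $d$ in terms of $\Lambda$, and then $\Lambda$ in terms of $d$.

*Part I: Dissipation.* Apply (17) to $J_A$, to $J_L$ and to their sum. Together with (14) and (16), this gives

$$\pi g(\omega)\int_{\Sigma_R}\sigma|\hat{\mathcal E}|^2\,dx=\operatorname{Re}\langle\hat J_A,\hat E_A+\hat E_L\rangle=-\operatorname{Re}\langle\hat J_L,\hat E_A\rangle.$$

On $K_{r+1}$ we have $\operatorname{div}\hat B_A=0$ and $\operatorname{curl}\hat E_A=i\omega\hat B_A$. Hence $\hat E_A=i\omega a-\nabla a_0$ there, with

$$a(x)=\int_0^1\theta\,\hat B_A(\theta x)\times x\,d\theta,\qquad a_0(x)=-\int_0^1\hat E_A(\theta x)\cdot x\,d\theta.$$

Both potentials are $O(\Lambda)$. Since $\operatorname{div}\hat J_L=i\omega\hat\rho_L$, we get $|\langle\hat J_L,\hat E_A\rangle|\le C|\omega|\beta\Lambda$. The lower bound in (8) now gives

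$$d^2\le C\langle\omega\rangle^3\beta\Lambda.\tag{31}$$

*Part II: The electric field in the cavity.* By (15) and (16),

$$\|\hat u\|\le C\min\{|\omega|^{3/4},1\}\,d.$$

Since $\hat\rho_A=\operatorname{div}(\varphi*\hat u)/(i\omega)$, it follows that $\|\hat{\mathcal Y}\|\le P(d+\beta)$. Thus (18) yields

$$\|\hat{\mathcal E}\|_{L^2(K_R)}\le P(d+\beta).\tag{32}$$

*Part III: The magnetic field in the cavity.* Faraday's law would cost a factor $1/\omega$, so we use Ampère's law instead. Let $x\in K_{r+4}$, let $\mathbf n$ be a unit vector, and put $\psi=\varphi(\cdot-x)\mathbf n$. Write $\psi=\operatorname{curl}\gamma+\nabla\gamma_0$, where

$$\gamma=\operatorname{curl}(-\Delta)^{-1}\psi,\qquad\gamma_0=-\operatorname{div}(-\Delta)^{-1}\psi.$$

Both functions are bounded and decay like the inverse square of the distance. In particular they belong to $L^2$.

Choose a cutoff $\chi_R$ equal to one on $K_{R/2}$, supported in $K_R$, and with $|\nabla\chi_R|\le C/R$. Then

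$$\psi=\operatorname{curl}(\chi_R\gamma)+\nabla(\chi_R\gamma_0)-\psi_R,\qquad\psi_R=\nabla\chi_R\times\gamma+\gamma_0\nabla\chi_R,\qquad\|\psi_R\|\le CR^{-3/2}.$$

Let $J=J_A+J_L$. Maxwell's equations give $\operatorname{div}\hat{\mathcal B}=0$ and $\operatorname{curl}\hat{\mathcal B}=-i\omega\hat{\mathcal E}+\varphi*\hat J$. Formula (10) gives $\|\hat{\mathcal B}\|_{L^2(K_R)}\le D\|\hat J\|\le CR\|\hat J\|$. Therefore

$$|\langle\psi,\hat{\mathcal B}\rangle|\le C\big(|\omega|\,\|\hat{\mathcal E}\|_{L^2(K_R)}+\|\hat J\|\big)+CR^{-1/2}\|\hat J\|\le P(d+\beta).$$

Together with (32), this shows that $|\varphi*\hat{\mathcal F}|\le P(d+\beta)$ on $K_{r+4}$.

*Part IV: Closing the estimate.* The absorber has no sources in the interior of $K_{R_0-1}$, which contains $K_{r+6}$. Applying (19) twice, we find on $K_{r+4}$

$$\varphi*\hat{\mathcal F}=\hat\varphi(|\omega|)^2\hat F_A+\varphi*\varphi*\hat F_L.$$

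By (6), it follows that $\Lambda\le P(d+\beta)$. Insert (31) and use Young's inequality:

$$\Lambda\le\tfrac12\Lambda+P^2\beta.$$

Hence $\Lambda\le P^2\beta$. Then (31) gives $d\le P\beta$, and (32) gives $\|\hat{\mathcal E}\|_{L^2(K_R)}\le P^2\beta$. Since $\beta$ decreases rapidly, $P^2\beta\le C_\nu|\omega|^{-1/2}\langle\omega\rangle^{-\nu}$ for every $\nu$. ∎

## References

1. G. Bauer, *Ein Existenzsatz für die Wheeler-Feynman-Elektrodynamik*, Utz, München, 1997.
2. G. Bauer, D.-A. Deckert, D. Dürr, On the existence of dynamics in Wheeler-Feynman electromagnetism, *Z. Angew. Math. Phys.* 64 (2013); arXiv:1009.3103.
3. G. Bauer, D.-A. Deckert, D. Dürr, G. Hinrichs, On irreversibility and radiation in classical electrodynamics of point particles, *J. Stat. Phys.* 154 (2014); arXiv:1306.3756.
4. G. Bauer, D.-A. Deckert, D. Dürr, G. Hinrichs, Global solutions to the electrodynamic two-body problem on a straight line, arXiv:1603.05115.
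5. F. E. Browder, On continuity of fixed points under deformations of continuous mappings, *Summa Brasil. Math.* 4 (1960).
6. A. Carati, L. Galgani, Classical microscopic theory of dispersion, emission and absorption of light in dielectrics, *Eur. Phys. J. D* 68 (2014).
7. D.-A. Deckert, *Electrodynamic Absorber Theory: A Mathematical Study*, doctoral thesis, LMU München, 2010.
8. D.-A. Deckert, G. Hinrichs, Electrodynamic two-body problem for prescribed initial data on the straight line, arXiv:1507.04991.
9. P. A. M. Dirac, Classical theory of radiating electrons, *Proc. Roy. Soc. London A* 167 (1938).
10. R. D. Driver, Can the future influence the present?, *Phys. Rev. D* 19 (1979).
11. A. Figotin, J. H. Schenker, Spectral theory of time dispersive and dissipative systems, *J. Stat. Phys.* 118 (2005).
12. A. D. Fokker, Ein invarianter Variationssatz für die Bewegung mehrerer elektrischer Massenteilchen, *Z. Phys.* 58 (1929).
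13. G. W. Ford, M. Kac, P. Mazur, Statistical mechanics of assemblies of coupled oscillators, *J. Math. Phys.* 6 (1965).
14. F. Hoyle, J. V. Narlikar, Cosmology and action-at-a-distance electrodynamics, *Rev. Mod. Phys.* 67 (1995).
15. T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966).
16. A. Komech, H. Spohn, Long-time asymptotics for the coupled Maxwell-Lorentz equations, *Comm. Partial Differential Equations* 25 (2000).
17. J. Leray, J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934).
18. A. Schild, Electromagnetic two-body problem, *Phys. Rev.* 131 (1963).
19. K. Schwarzschild, Zur Elektrodynamik II, *Nachr. Ges. Wiss. Göttingen* (1903).
20. H. Tetrode, Über den Wirkungszusammenhang der Welt, *Z. Phys.* 10 (1922).
21. J. A. Wheeler, R. P. Feynman, Interaction with the absorber as the mechanism of radiation, *Rev. Mod. Phys.* 17 (1945).
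22. J. A. Wheeler, R. P. Feynman, Classical electrodynamics in terms of direct interparticle action, *Rev. Mod. Phys.* 21 (1949).
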